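# Recognizing constant functions: the Brezis–Ignat problem in $L^1$ and the sharp growth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brezis and Ignat asked for which functions $\omega$ the finiteness of $\iint \omega(|u(y)-u(x)|/|y-x|)\,|y-x|^{-N}dx\,dy$ forces $u$ to be constant. The condition $\int_1^\infty\omega(t)t^{-2}dt=\infty$ is necessary. Gobbino and Picenni showed that it is not sufficient for measurable $u$, and left the cases $u\in L^\infty$ and $u\in L^1$ open. We prove that it is sufficient for every $u\in L^1_{\rm loc}$, and that no sublinear integrability assumption is enough. For measurable $u$, we determine exactly which monotone lower bounds on $\omega$ make it sufficient. In particular, the critical growth is $\sqrt t$.

## 1. Introduction

Let $\mathcal W$ be the class of continuous functions $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. For an open set $\Omega\subseteq\mathbb R^N$ and a measurable function $u:\Omega\to\mathbb R$, put
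$$
F_\omega(u,\Omega)=\iint_{\Omega\times\Omega}\omega\left(\frac{|u(y)-u(x)|}{|y-x|}\right)\frac{dx\,dy}{|y-x|^N}.
$$
We say that $\omega$ *recognizes constants* in a class of functions if, for every $N$ and every connected $\Omega$, each $u$ in that class with $F_\omega(u,\Omega)<\infty$ is constant almost everywhere.

### Known results

Brezis [1] proved that $\omega(t)=t^p$, $p\ge1$, recognizes constants among measurable functions, and proposed the study of general $\omega$. Ignat [6] observed, by testing with a jump, that
$$
\int_1^\infty\frac{\omega(t)}{t^2}\,dt=\infty \tag{D}
$$
is necessary, and asked whether it is sufficient [6, Open Question 1]. To our knowledge, the best previous results are the following.

* Every $\omega\in\mathcal W$ recognizes constants in $W^{1,1}$. If $\liminf_{t\to\infty}\omega(t)/t>0$, it does so among measurable functions (Ignat [6]).
* Condition (D) is sufficient in each of these cases: $u\in BV$; $u$ is bounded and approximately differentiable a.e.; $u$ is bounded and $\liminf_{t\to\infty}\omega(t)>0$; $u$ is measurable and $\omega$ is nondecreasing (Gobbino and Picenni [4]).
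* Condition (D) is not sufficient for measurable $u$ [4]. In the counterexample, $\omega(t)=\exp((\log t)^{1/4})$ for large $t$ outside a sequence of spikes.

Three cases are listed as open in [4, Table 1]: $u\in L^\infty$; $u\in L^1$; and $u\in L^1$ with $\liminf_{t\to\infty}\omega(t)>0$. For measurable $u$, these results also leave a gap between the lower bounds $\exp((\log t)^{1/4})$ and nearly linear growth.

### New results

Our first theorem settles all three open cases.

**Theorem A.** *A function $\omega\in\mathcal W$ recognizes constants in $L^1_{\rm loc}$ if and only if it satisfies (D).*

The second theorem closes the gap for measurable functions. For a nondecreasing $g\in\mathcal W$ and $s\ge1$, define
$$
\Gamma(s)=\int_1^s\frac{g(t)}t\,dt+s\int_s^\infty\frac{g(t)}{t^2}\,dt=\int_1^\infty g(t)\min\Big\{1,\frac st\Big\}\frac{dt}t\in(0,\infty],
$$
and consider the condition
$$
\liminf_{s\to\infty}\frac{\Gamma(s)}{\sqrt s}>0. \tag{G}
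$$

**Theorem B.** *For a nondecreasing $g\in\mathcal W$, the following are equivalent.*

1. *$g$ satisfies (G).*
2. *Every measurable $u:(0,1)\to\mathbb R$ with $F_g(u,(0,1))<\infty$ is locally integrable.*
3. *Every $\omega\in\mathcal W$ that satisfies $\omega\ge g$ and (D) recognizes constants among measurable functions.*

Since $\Gamma\ge g$, condition (G) holds if $\liminf_{t\to\infty} g(t)/\sqrt t>0$. It fails if $g(t)=o(\sqrt t)$. Taking $g(t)=\inf_{s\ge t}\omega(s)$ for the positive statement, we obtain the following.

**Corollary.** *If $\omega\in\mathcal W$ and $\liminf_{t\to\infty}\omega(t)/\sqrt t>0$, then $\omega$ recognizes constants among measurable functions if and only if (D) holds. Here $\sqrt t$ cannot be replaced by any nondecreasing $g\in\mathcal W$ with $g(t)=o(\sqrt t)$ at infinity.*

The sufficient conditions for measurable $u$ in [4, 6] correspond to the case $\Gamma\equiv\infty$. We do not classify the individual $\omega$ that recognize constants among measurable functions but have no minorant satisfying (G).

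One construction shows that the integrability and growth assumptions are both sharp.

**Theorem C.** *Let $g\in\mathcal W$ be nondecreasing and fail (G). Let $\Psi:[0,\infty)\to[0,\infty)$ be Borel with $\Psi(t)=o(t)$ at infinity. Then there are $\omega\in\mathcal W$ satisfying $\omega\ge g$ and (D), and a nonconstant Borel function $u:(0,1)\to[0,\infty)$ with $\int_0^1\Psi(u)<\infty$, such that $U(x)=u(x_1)$ satisfies $F_\omega(U,(0,1)^N)<\infty$ for every $N\geq 1$.*

Theorem A follows from a sharp estimate for the distribution of difference quotients. Define a Borel measure on $(0,\infty)$ by $\mu_u(B)=F_{\mathbf 1_B}(u,\Omega)$, so that $F_\omega(u,\Omega)=\int\omega\,d\mu_u$. Let $C_N=\int_{\mathbb S^{N-1}}|\sigma_1|\,d\sigma$. We write $|Du|(\Omega)=\infty$ if $Du$ is not a finite measure.

**Theorem D.** *Let $u\in L^1_{\rm loc}(\Omega)$, and suppose that $\mu_u$ is finite on compact subsets of $(0,\infty)$. For every $0<V<C_N|Du|(\Omega)$ there is $T>0$ such that*
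$$
\mu_u(B)\ge V\int_B\frac{dt}{t^2}\qquad\text{for all Borel sets }B\subset(T,\infty).
$$
*The constant $C_N$ is optimal.*

### Methods

The positive part of Theorem B uses the dyadic method of Picenni [8], which builds on Gobbino and Picenni [5]. That method bounds a nonlocal energy below by an average of energies on dyadic trees. It then telescopes the increment of $u$ over the "important" intervals, which separate the intervals visible to the energy from the others. A related dyadic iteration along segments appears in [2].

The functionals $F_g$ are superpositions of the functionals of [8] at the exponent $\gamma=0$, which is excluded there. We run the stopping time at all thresholds, and then prove a square-summability estimate on the tree. For $g(t)=\sqrt t$, statement 2 of Theorem B is a form of the classical limiting Besov embedding $B^1_{1/2,1/2}\subset L^1$ (see [3]). The dyadic argument gives the exact condition for general $g$.

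For Theorem D, we take from [4] the idea of counting multiple intersections of the graph with steep lines, and the elementary inequality (6) below. We avoid differentiability by counting in thin strips and averaging over the slope, as in Kaufman's proof of the projection theorem [7]. We avoid boundedness by integrating the count against a test function.

### Conventions

We use finite-valued Borel representatives. For a function $u$ on a subset of $\mathbb R$, write
$$
q(x,y)=\frac{u(y)-u(x)}{y-x},\qquad d\nu=\frac{dx\,dy}{|y-x|}.
$$
For $\sigma\in\mathbb S^{N-1}$ and $z\in\sigma^\perp$, let $u_{\sigma,z}(r)=u(z+r\sigma)$ on $\Omega_{\sigma,z}=\{r:z+r\sigma\in\Omega\}$. Polar coordinates give, for every Borel $\omega\ge0$,
$$
F_\omega(u,\Omega)=\frac12\int_{\mathbb S^{N-1}}\int_{\sigma^\perp}F_\omega(u_{\sigma,z},\Omega_{\sigma,z})\,dz\,d\sigma. \tag{1}
$$
Integrals over zero-dimensional spaces are taken with respect to counting measure.

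## 2. The distribution of difference quotients

The following inequality requires no integrability of $u$.

**Lemma 1.** *Let $A\subset\mathbb R$ be a bounded Borel set and let $u:A\to\mathbb R$ be Borel. Assume that $\nu(\{\varepsilon\le|q|\le R\})<\infty$ whenever $0<\varepsilon<R<\infty$. Let $\varphi\in C_c((0,\infty))$ be nonnegative and extended by zero to $\mathbb R$. Let $\psi\in C_c(\mathbb R)$ satisfy $0\le\psi\le1$. Then*
$$
\iint_{A^2}\varphi(q)\,d\nu\ge2\int_0^\infty\frac{\varphi(t)}t\left[\int_A\psi\Big(x-\frac{u(x)}t\Big)dx-\int_{\mathbb R}\psi\right]dt. \tag{2}
$$

*Proof.* Put $\chi(\tau)=\varphi(1/\tau)/\tau$ for $\tau>0$, and $\chi(\tau)=0$ otherwise. Choose $0<\alpha<\beta$ with $\operatorname{supp}\chi\subset[\alpha,\beta]$. Let $f_\tau(x)=x-\tau u(x)$, so that
$$
f_\tau(y)-f_\tau(x)=(y-x)(1-\tau q(x,y)).
$$
Fix $0<\varepsilon<1/\beta$, and set
$$
\kappa=(1-\varepsilon\beta)^{-1}>1,\qquad P=\{(x,y)\in A^2:|q(x,y)|>\varepsilon\}.
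$$
Outside $P$ we have $1-\tau q\ge1/\kappa$ for all $\tau\in[\alpha,\beta]$.

**Step 1: averaging over the slope.** For $\eta>0$, let $k_\eta(s)=\eta^{-2}(\eta-|s|)_+$. This kernel has integral one. Define
$$
K_\eta(x,y)=\int\chi(\tau)\,k_\eta\big(f_\tau(y)-f_\tau(x)\big)\,d\tau.
$$
We claim that, for every Borel set $S\subset P$,
$$
\lim_{\eta\to0}\iint_SK_\eta\,dx\,dy=\iint_S\varphi(q)\,d\nu. \tag{3}
$$

If $q\ne0$, a change of variables gives
$$
K_\eta(x,y)=\frac1{|q||y-x|}\int\chi\left(\frac1q-\frac{s}{q(y-x)}\right)k_\eta(s)\,ds.
$$
Thus, on $P$, the function $K_\eta$ converges pointwise to $\varphi(q)/|y-x|$ and is bounded by $\|\chi\|_\infty/(\varepsilon|y-x|)$. By hypothesis, dominated convergence applies on $S\cap\{|q|\le R\}$ for each $R$.

If $|q|>R\ge2/\alpha$, then $\varphi(q)=0$ and $|1-\tau q|\ge\alpha R/2$ on $\operatorname{supp}\chi$. Hence $K_\eta(x,y)=0$ unless $|y-x|\le2\eta/(\alpha R)$. Since $K_\eta\le\|\chi\|_1/\eta$,
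$$
\iint_{\{|q|>R\}}K_\eta\,dx\,dy\le\frac{4|A|\,\|\chi\|_1}{\alpha R}
$$
uniformly in $\eta$. Letting $R\to\infty$ proves (3).

**Step 2: counting in a strip.** Partition $\mathbb R$ into half-open intervals $J$ of length $h$. Let $G=\bigcup_JJ\times J$ and $Z=A^2\setminus(P\cup G)$. For $\tau\in[\alpha,\beta]$ and $z\in\mathbb R$, set
$$
B=\{x\in A:f_\tau(x)\in[z,z+\eta]\},
$$
$$
n=\frac{|B|}\eta,\qquad n_J=\frac{|B\cap J|}\eta,\qquad d_J=\frac{|P\cap(B\cap J)^2|}{\eta^2}.
$$

Fix $x\in B$. If $y\in B$ and $(x,y)\notin P$, then $y-x$ equals $f_\tau(y)-f_\tau(x)$ times a factor in $(0,\kappa]$. The interval $[z-f_\tau(x),z+\eta-f_\tau(x)]$ contains zero, so
$$
y-x\in\kappa\,[z-f_\tau(x),\,z+\eta-f_\tau(x)]. \tag{4}
$$
These $y$ therefore form a set of measure at most $\kappa\eta$. Integrating over $x\in B\cap J$ gives $n_J^2\le\kappa n_J+d_J$. As $\kappa>1$, this implies
$$
(n_J-\kappa)_+\le d_J. \tag{5}
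$$

For finitely many numbers $p_i\in[0,1]$,
$$
\sum_{i<j}p_ip_j\ge\sum_ip_i-1. \tag{6}
$$
Indeed, both sides are affine in each variable, and at the vertices of the cube the inequality reads $\binom m2\ge m-1$.

Apply (6) to the numbers $\min\{n_J,\kappa\}/\kappa$. Summing over ordered pairs, we get
$$
\sum_{J\ne J'}n_Jn_{J'}\ge2\Big(\sum_J\min\{n_J,\kappa\}-\kappa\Big)_+.
$$
Together with (5), this yields
$$
2(n-\kappa)_+\le\sum_{J\ne J'}n_Jn_{J'}+2\sum_Jd_J=\frac1{\eta^2}\iint_{B^2}(\mathbf 1_P+\mathbf 1_{P\cap G}+\mathbf 1_Z)\,dx\,dy. \tag{7}
$$

**Step 3: passing to the limit.** We have $(n-\kappa)_+\ge\psi(z)(n-\kappa)$ and
$$
\eta^{-2}\int\mathbf 1_B(x)\mathbf 1_B(y)\,dz=k_\eta(f_\tau(y)-f_\tau(x)).
$$
Integrating (7) against $\chi(\tau)\,dz\,d\tau$ therefore gives
$$
2\int\chi(\tau)\left[\int_A\frac1\eta\int_{f_\tau(x)-\eta}^{f_\tau(x)}\psi(z)\,dz\,dx-\kappa\int\psi\right]d\tau\le\iint_{A^2}(\mathbf 1_P+\mathbf 1_{P\cap G}+\mathbf 1_Z)K_\eta\,dx\,dy.
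$$

If $(x,y)\in Z$ and $K_\eta(x,y)\ne0$, then $x$ and $y$ lie in different intervals of the partition and $|x-y|\le\kappa\eta$. Both are thus within $\kappa\eta$ of a common partition point. Since $A$ is bounded, such pairs have measure $O(\eta^2)$ for fixed $h$. Hence $\iint_ZK_\eta=O(\eta)$.

Let $\eta\to0$. By (3) and the uniform continuity of $\psi$,
$$
2\int\chi(\tau)\left[\int_A\psi(f_\tau(x))\,dx-\kappa\int\psi\right]d\tau\le\iint_{A^2}\varphi(q)\,d\nu+\iint_{\{|x-y|<h\}}\varphi(q)\,d\nu.
$$
The last term tends to zero as $h\to0$, because $\varphi(q)\in L^1(\nu)$. Finally let $\varepsilon\to0$, so that $\kappa\to1$, and substitute $t=1/\tau$. ∎

### Proof of Theorem D

Let $\mathcal T=\{\psi\in C_c^1(\Omega):0\le\psi\le1\}$, with its elements extended by zero. Put
$$
L(\psi)=-\int_\Omega u\nabla\psi\,dx\in\mathbb R^N,\qquad v(\sigma)=\sup_{\psi\in\mathcal T}L(\psi)\cdot\sigma\ge 0.
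$$
We first check that
$$
2\int_{\mathbb S^{N-1}}v\,d\sigma=C_N|Du|(\Omega). \tag{8}
$$
If $Du$ is a finite measure, then $v(\sigma)=(\sigma\cdot Du)^+(\Omega)$, and (8) follows from the polar decomposition of $Du$.

Otherwise $L(\mathcal T)$ is unbounded, since every $\zeta\in C_c^1(\Omega)$ with $|\zeta|\le1$ has the form $2\psi_1-\psi_2$ with $\psi_1,\psi_2\in\mathcal T$. (Take $\psi_2=1$ on $\operatorname{supp}\zeta$.) For each $\psi\in\mathcal T$,
$$
2\int v\,d\sigma\ge2\int(L(\psi)\cdot\sigma)_+\,d\sigma=C_N|L(\psi)|,
$$
so both sides of (8) are infinite.

By separability of $L(\mathcal T)$ and monotone convergence, there are $\psi_1,\dots,\psi_m\in\mathcal T$ such that
$$
2\int_{\mathbb S^{N-1}}\max_{j\le m}L(\psi_j)\cdot\sigma\,d\sigma>V.
$$
Let $\psi_\sigma$ be the first of these functions that attains the maximum. Choose an open set $\Omega'\Subset\Omega$ containing all their supports.

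Let $\varphi$ be as in Lemma 1, and let $q_{\sigma,z}$ denote the signed difference quotient of $u_{\sigma,z}$. We have $\varphi(|q|)=\varphi(q)+\varphi(-q)$, and reversing $\sigma$ reverses the sign of the quotient. Thus (1) gives
$$
\int\varphi\,d\mu_u\ge\int_{\mathbb S^{N-1}}\int_{\sigma^\perp}\iint_{(\Omega'_{\sigma,z})^2}\varphi(q_{\sigma,z})\,d\nu\,dz\,d\sigma.
$$
Formula (1), applied to $\mathbf 1_{[1/j,j]}$ for $j\in\mathbb N$, also shows that almost every slice satisfies the hypothesis of Lemma 1. Apply that lemma with $A=\Omega'_{\sigma,z}$ and the test function $r\mapsto\psi_\sigma(z+r\sigma)$. Fubini's theorem gives
$$
\int\varphi\,d\mu_u\ge\int_0^\infty\varphi(t)\,\Theta(t)\frac{dt}{t^2},
$$
where
$$
\Theta(t)=2\int_{\mathbb S^{N-1}}\int_{\Omega'}t\left[\psi_\sigma\Big(x-\frac{u(x)}t\sigma\Big)-\psi_\sigma(x)\right]dx\,d\sigma.
$$

The last integrand is bounded in absolute value by $|u(x)|\max_j\|\nabla\psi_j\|_\infty$, which is integrable on $\Omega'$. Hence
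$$
\lim_{t\to\infty}\Theta(t)=2\int_{\mathbb S^{N-1}}L(\psi_\sigma)\cdot\sigma\,d\sigma>V.
$$
Choose $T$ so that $\Theta\ge V$ on $(T,\infty)$. Then $\int\varphi\,d\mu_u\ge V\int\varphi(t)t^{-2}dt$ for all nonnegative $\varphi\in C_c((T,\infty))$. Both measures are Radon, so the inequality extends to Borel sets.

For optimality, let $\Omega$ be the unit ball and $u=\mathbf 1_{\{x_1>0\}}$. A slice with a jump contributes at most $2\int_0^\infty\mathbf 1_B(1/r)\,dr=2\int_Bt^{-2}dt$ to $F_{\mathbf 1_B}$. For fixed $\sigma$, the corresponding $z$ form a set of measure $|\sigma_1|\,|Du|(\Omega)$. By (1), $\mu_u\le C_N|Du|(\Omega)\,t^{-2}dt$. ∎

### Proof of Theorem A

Suppose that (D) holds, $u\in L^1_{\rm loc}(\Omega)$, and $F_\omega(u,\Omega)<\infty$. Since $\omega$ is continuous and positive on $(0,\infty)$, the measure $\mu_u$ is finite on compact sets. If $\Omega$ is connected and $u$ is nonconstant, then $|Du|(\Omega)>0$. Theorem D gives
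$$
F_\omega(u,\Omega)\ge V\int_T^\infty\frac{\omega(t)}{t^2}\,dt=\infty,
$$
a contradiction. Necessity of (D) follows, as in [6], from
$$
F_\omega(\mathbf 1_{(1/2,1)},(0,1))\le2\int_1^\infty\frac{\omega(t)}{t^2}\,dt. \tag{9}
$$
∎

## 3. The dyadic argument

This section proves the implication $1\Rightarrow2$ of Theorem B. Throughout, $g\in\mathcal W$ is nondecreasing and $F_g(u,(0,1))<\infty$.

For a closed interval $J\subset(0,1)$, let $\mathcal D_k(J)$ be the family of $2^k$ intervals obtained by $k$ bisections, and let $\mathcal D(J)=\bigcup_{k\ge0}\mathcal D_k(J)$. The left and right children of $J$ are $J'$ and $J''$. For $J=[p_J,r_J]$, define
$$
\Delta_J=u(r_J)-u(p_J),\qquad s_J=\frac{|\Delta_J|}{|J|},\qquad E(J)=\sum_{K\in\mathcal D(J)}|K|\,g(s_K).
$$
The dyadic energy $E(J)$ sees only interactions inside $J$. To record the interactions of its endpoints with other points, put
$$
e(x)=\int_0^1g(|q(x,y)|)\frac{dy}{|y-x|},\qquad b_J=|J|\big(e(p_J)+e(r_J)\big).
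$$
By assumption, $e\in L^1(0,1)$.

**Lemma 2 (averaging over trees).** *For almost every $(x,y)$ with $0<x<y<1$, the interval $I=[x,y]$ satisfies*
$$
\text{(a) } E(I)<\infty,\qquad \text{(b) }\sum_{J\in\mathcal D(I)}b_J^2<\infty,\qquad \text{(c) }\int_I|u|\le\sup_k\sum_{J\in\mathcal D_k(I)}|J|\,|u(p_J)|.
$$

*Proof.* (a) Let $m(r)=\int_0^{1-r}g(|u(x+r)-u(x)|/r)\,dx$. The contribution of generation $k$ to $\int_0^{1-\ell}E([x,x+\ell])\,dx$ is at most $\ell\,m(2^{-k}\ell)$. Therefore
$$
\begin{aligned}
\iint_{x<y}\frac{E([x,y])}{y-x}\,dx\,dy&\le\sum_{k\ge0}\int_0^1m(2^{-k}\ell)\,d\ell=\int_0^1m(r)\sum_{k\geq 0:\,2^k<1/r}2^k\,dr\\
&\le2\int_0^1\frac{m(r)}r\,dr=F_g(u,(0,1)).
\end{aligned}
$$

(b) For Borel $w\ge0$ and $\theta\in[0,1]$,
$$
\iint_{(0,1)^2}w((1-\theta)x+\theta y)\,dx\,dy\le2\int_0^1w. \tag{10}
$$
To see this, integrate first in a variable whose coefficient is at least $1/2$. Writing $x_{k,i}=x+i2^{-k}(y-x)$, we deduce
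$$
\iint\sum_{k\ge0}\sum_{i=0}^{2^k}\min\{1,4^{-k}e(x_{k,i})^2\}\,dx\,dy\le4\int_0^1\sum_{k\ge0}\min\{2^k,2^{-k}e^2\}\le16\int_0^1e.
$$
For almost every $(x,y)$, the series on the left converges and all the $e(x_{k,i})$ are finite. The truncation at $1$ then affects only finitely many terms, so $\sum_{k,i}4^{-k}e(x_{k,i})^2<\infty$. This implies (b).

(c) Consider the Riemann sums $R_kw(x,y)=\sum_{J\in\mathcal D_k([x,y])}|J|w(p_J)$. By (10), the operators $R_k:L^1(0,1)\to L^1(dx\,dy)$ are uniformly bounded. For $w\in C([0,1])$ we have $R_kw\to\int_x^yw$ uniformly. By density, convergence in $L^1(dx\,dy)$ holds for every $w\in L^1(0,1)$.

Apply this to $w=\min\{|u|,j\}$ and pass to an almost everywhere convergent subsequence. It follows that $\int_x^y\min\{|u|,j\}\le\sup_kR_k|u|(x,y)$ almost everywhere. Let $j\to\infty$. ∎

**Lemma 3 (stopping time).** *For every $J$ and every $0<s\le s_J$,*
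$$
E(J)\ge\frac{|J|}2\,s\int_s^\infty\frac{g(t)}{t^2}\,dt.
$$

*Proof.* We may assume $E(J)<\infty$. Since $g\ge g(\varepsilon)>0$ on $[\varepsilon,\infty)$, we have
$$
\delta_k(\varepsilon):=\sum_{K\in\mathcal D_k(J),\ s_K>\varepsilon}|K|\longrightarrow0\qquad(k\to\infty)
$$
for every $\varepsilon>0$.

Fix $\lambda\ge s_J$. Call $K\in\mathcal D(J)$ *visible* if $s_K>\lambda$. Call it *important* if it is maximal under inclusion among the intervals that have a visible child. Important intervals have disjoint interiors. An interval that is not strictly contained in an important interval is invisible: either it is $J$, or its parent has no visible child.

For each $k$, tile $J$ by the important intervals of generation at most $k$ and the remaining intervals of generation $k$. All these tiles are invisible. Summing the increments of $u$ over them gives
$$
|\Delta_J|\le\lambda\sum_{K\text{ important}}|K|+\varepsilon|J|+\lambda\,\delta_k(\varepsilon).
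$$
Let $k\to\infty$ and then $\varepsilon\to0$. The important intervals thus have total length at least $|J|s_J/\lambda$.

Define $M(x)=\sup\{s_K:x\in K\in\mathcal D(J)\}$ on $J$. Every important interval has a visible child, so $|\{M>\lambda\}|\ge|J|s_J/(2\lambda)$ for $\lambda\ge s_J$. For $\lambda<s_J$ we have $\{M>\lambda\}=J$. Hence
$$
|\{M>\lambda\}|\ge\frac{|J|}2\min\Big\{1,\frac s\lambda\Big\}\qquad\text{for all }\lambda>0.
$$
With the convention $g(\infty)=\sup g$, continuity and monotonicity give $g(M(x))\le\sum_{K\ni x}g(s_K)$. By Tonelli's theorem,
$$
E(J)\ge\int_0^\infty|\{M>\lambda\}|\,dg(\lambda)\ge\frac{|J|}2\int_0^\infty\min\Big\{1,\frac s\lambda\Big\}dg(\lambda)=\frac{|J|}2\,s\int_s^\infty\frac{g(t)}{t^2}\,dt.
$$
∎

Now put
$$
a_J=\sqrt{|J|\,|\Delta_J|}=|J|\sqrt{s_J},\qquad S(J)=E(J)+|J|.
$$
The function $S$ is superadditive: $S(J')+S(J'')\le S(J)$.

**Lemma 4.** *If (G) holds, there is a constant $C$ depending only on $g$ such that $\min\{a_J,1\}\le C(S(J)+b_J)$ for every $J$.*

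*Proof.* Choose $c>0$ and $s_0\ge1$ with $\Gamma(s)\ge c\sqrt s$ for $s\ge s_0$. Let $\ell=|J|$ and $s=\frac14\min\{s_J,\ell^{-2}\}$, so that
$$
\min\{a_J,1\}=2\ell\sqrt s.
$$
If $s<s_0$, this is at most $2\sqrt{s_0}\,S(J)$. So assume $s\ge s_0$. Then $\ell\le1/2$ and $2\ell s\le\sqrt s$.

By symmetry, assume that the midpoint $x_J$ of $J$ is at most $1/2$. For $\ell<\rho<1/2$, the point $y=x_J+\rho$ lies in $(0,1)\setminus J$ and is within $2\rho$ of both endpoints of $J$. At least one endpoint $p$ satisfies $|u(y)-u(p)|\ge|\Delta_J|/2\ge2\ell s$. Consequently,
$$
e(p_J)+e(r_J)\ge\frac12\int_\ell^{1/2}g\Big(\frac{\ell s}\rho\Big)\frac{d\rho}\rho\ge\frac12\int_{\sqrt s}^s\frac{g(t)}t\,dt\ge\frac14\int_1^s\frac{g(t)}t\,dt.
$$
The last step uses the monotonicity of $g$. Combining this with Lemma 3, we obtain
$$
c\,\ell\sqrt s\le\ell\,\Gamma(s)\le4b_J+2E(J).
$$
∎

**Proposition 5.** *If (G) holds, then $u\in L^1_{\rm loc}(0,1)$.*

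*Proof.* Fix $I=[x,y]$ as in Lemma 2. All intervals below belong to $\mathcal D(I)$.

The sum $\sum_{J\in\mathcal D_k(I)}E(J)$ is a tail of the convergent series $E(I)$. Together with Lemma 2(b), this shows that $\max_{J\in\mathcal D_k(I)}(S(J)+b_J)\to0$. Lemma 4 then gives $a_J<1$ for all but finitely many $J$. Since $S(J)>0$, we may enlarge $C$, now depending on $u$ and $I$, so that
$$
a_J\le C(S(J)+b_J)\qquad\text{for all }J\in\mathcal D(I).
$$

Let $m_J=\min\{a_{J'},a_{J''}\}$. Then $m_J\le C(\min\{S(J'),S(J'')\}+b_{J'}+b_{J''})$, and hence
$$
m_J^2\le3C^2\big(S(J')S(J'')+b_{J'}^2+b_{J''}^2\big).
$$
Superadditivity gives
$$
2S(J')S(J'')\le S(J)^2-S(J')^2-S(J'')^2.
$$
Summing over generations, the right side telescopes, so $\sum_JS(J')S(J'')\le S(I)^2/2$. By Lemma 2(b),
$$
\sum_Jm_J^2<\infty. \tag{11}
$$

Since $\Delta_J=\Delta_{J'}+\Delta_{J''}$, we have $a_J^2\ge2|a_{J'}^2-a_{J''}^2|$. Therefore
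$$
a_{J'}^2+a_{J''}^2=|a_{J'}^2-a_{J''}^2|+2m_J^2\le\tfrac12a_J^2+2m_J^2.
$$
Sum this over the first $k$ generations, absorb the terms $\frac12a_J^2$ on the left, and let $k\to\infty$. By (11),
$$
\sum_J|J|\,|\Delta_J|=\sum_Ja_J^2\le2a_I^2+4\sum_Jm_J^2<\infty. \tag{12}
$$

For $J\in\mathcal D_k(I)$, the interval $[x,p_J]$ is tiled by the left children $K'$ of those $K$ for which $J\subset K''$. As $|K''|=|K'|$, it follows that
$$
\sum_{J\in\mathcal D_k(I)}|J|\,|u(p_J)-u(x)|\le\sum_{K\in\mathcal D(I)}|K'|\,|\Delta_{K'}|.
$$
The right side is finite by (12) and does not depend on $k$. Lemma 2(c) now gives $\int_I|u|<\infty$. Every compact subset of $(0,1)$ is contained in such an interval $I$. ∎

## 4. Proof of Theorem C

As in [4], we make the difference quotients avoid the spikes of $\omega$. We do so by repeatedly covering all jumps of a step function with tall, narrow plateaus.

Since (G) fails, $\Gamma(1)<\infty$. Start with
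$$
u_0=\mathbf 1_{(1/2,1)},\qquad H_0=\lambda_0=1,\qquad W_0=g.
$$
We abbreviate $F_W(\cdot,(0,1))$ by $F_W$. By (9), $F_{W_0}(u_0)\le2\Gamma(1)$.

**The inductive step.** Suppose that $u_{n-1}$ takes values in $[0,H_{n-1}]$ and is locally constant outside a set $X\subset(0,1)$ of $p\ge1$ points. Set $K=2^{n+5}pH_{n-1}$. For a parameter $\lambda_n\ge2\lambda_{n-1}$ to be chosen, put
$$
r=\frac{H_{n-1}}{\lambda_n},\qquad H_n=K\lambda_n,\qquad O_n=(0,1)\cap\bigcup_{c\in X}(c-r,c+r).
$$
Define $u_n=H_n$ on $O_n$, and $u_n=u_{n-1}$ elsewhere. Also define
$$
w_n(t)=\frac{\lambda_n^2}t\,\mathbf 1_{[\lambda_n,\infty)}(t),\qquad W_n=W_{n-1}+w_n.
$$
We estimate $F_{W_n}(u_n)$ by considering three kinds of pairs.

*Both points lie in $O_n$.* These pairs contribute zero.

*Both points lie outside $O_n$.* If the two values differ, a point of $X$ lies between the two points. Their distance is then at least $2r$, so their quotient is at most $\lambda_n/2$, where $w_n$ vanishes. These pairs contribute at most $F_{W_{n-1}}(u_{n-1})$.

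*Exactly one point lies in $O_n$.* Since $H_n\ge2H_{n-1}$, a pair at distance $\rho$ has quotient in $[H_n/(2\rho),H_n/\rho]$. Since $\sum_{j\le n}\lambda_j^2\le2\lambda_n^2$, the value of $W_n$ there is at most $g(H_n/\rho)+4\lambda_n^2\rho/H_n$. For each choice of sign, the set of $x\in O_n$ with $x\pm\rho\in(0,1)\setminus O_n$ has measure at most $p\min\{\rho,2r\}$.

Put $s=H_n/(2r)=K\lambda_n^2/(2H_{n-1})$. Substituting $t=H_n/\rho$ in the term containing $g$, we bound the contribution of these pairs by
$$
\begin{aligned}
4p\int_0^1\left[g\Big(\frac{H_n}\rho\Big)+\frac{4\lambda_n^2\rho}{H_n}\right]\min\{\rho,2r\}\frac{d\rho}\rho
&\le8pr\,\Gamma(s)+\frac{32pr\lambda_n^2}{H_n}\\
&=4p\sqrt{2KH_{n-1}}\;\frac{\Gamma(s)}{\sqrt s}+2^{-n}.
\end{aligned}
$$

The numbers $p$, $K$ and $H_{n-1}$ do not depend on $\lambda_n$. Since (G) fails, the first term is at most $2^{-n}$ for arbitrarily large choices of $\lambda_n$. Moreover,
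$$
|O_n|\,(1+\Psi(H_n))\le2pH_{n-1}\frac{1+\Psi(K\lambda_n)}{\lambda_n}\longrightarrow0\qquad(\lambda_n\to\infty).
$$
We can therefore choose $\lambda_n$ so that
$$
F_{W_n}(u_n)\le F_{W_{n-1}}(u_{n-1})+2^{1-n},\qquad |O_n|\,(1+\Psi(H_n))\le2^{-n-2}. \tag{13}
$$

**The limit function.** By (13), $\sum_n|O_n|\le1/4$. Thus $u_n(x)$ is eventually constant for almost every $x$. Call its limit $u(x)$, and set $u=0$ on the remaining null set. The function $u$ takes each of the values $0$ and $1$ on a set of measure at least $1/4$. Also,
$$
\int_0^1\Psi(u)\le\Psi(0)+\Psi(1)+\sum_n|O_n|\Psi(H_n)<\infty.
$$

For $m\le n$, (13) gives $F_{W_m}(u_n)\le2\Gamma(1)+2$. For fixed $m$, the integrand is eventually constant in $n$ at almost every pair, so Fatou's lemma gives the same bound for $u$. By monotone convergence,
$$
F_W(u)<\infty,\qquad\text{where } W=g+\sum_{n\ge1}w_n. \tag{14}
$$

**The function $\omega$.** Fix a nonzero continuous function $\beta$ with $0\le\beta\le1$ and support in $[1,2]$. Put
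$$
\beta_n(t)=\lambda_n\beta(t/\lambda_n),\qquad\omega=g+\sum_{n\ge1}\beta_n.
$$
The sum is locally finite, so $\omega\in\mathcal W$ and $\omega\ge g$. The integral $\int\beta_n(t)t^{-2}dt$ is positive and independent of $n$, so (D) holds.

Let $U(x)=u(x_1)$ on $(0,1)^N$, and write $x=(x_1,x')$. Substituting $y'=x'+|y_1-x_1|\xi$ gives
$$
F_\omega(U,(0,1)^N)\le F_{T\omega}(u),\qquad T\omega(t)=\int_{\mathbb R^{N-1}}\omega\Big(\frac t{\langle\xi\rangle}\Big)\frac{d\xi}{\langle\xi\rangle^N},
$$
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. In what follows, $C$ depends only on $N$.

Monotonicity gives $Tg\le Cg$. For $t<\lambda_n$ we have $T\beta_n(t)=0$, while for $t\ge\lambda_n$,
$$
T\beta_n(t)\le\lambda_n\int_{\{\langle\xi\rangle\ge t/(2\lambda_n)\}}\frac{d\xi}{\langle\xi\rangle^N}\le C\frac{\lambda_n^2}t.
$$
Hence $T\omega\le CW$, and (14) shows that $F_\omega(U,(0,1)^N)<\infty$. ∎

## 5. Proof of Theorem B

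The implication $1\Rightarrow2$ is Proposition 5. The implication $3\Rightarrow1$ follows from Theorem C by contraposition.

Assume statement 2. It then holds on every bounded interval, because the rescaling $u\mapsto u(a+L\,\cdot)/L$ preserves difference quotients. Let $\omega\in\mathcal W$ satisfy $\omega\ge g$ and (D). Let $u$ be measurable on a connected open set $\Omega$, with $F_\omega(u,\Omega)<\infty$.

Fix a ball $B\subset\Omega$. By (1), almost every slice of $u|_B$ has finite $F_\omega$, and hence finite $F_g$. Each such slice is locally integrable by statement 2, so it is constant by Theorem A in dimension one. Using (1) again gives $F_\omega(u,B)=0$. Since $\omega>0$ on $(0,\infty)$, the function $u$ is constant almost everywhere in $B$. As $\Omega$ is connected, $u$ is constant almost everywhere in $\Omega$. This proves $2\Rightarrow3$. ∎

## References

[1] H. Brezis, *How to recognize constant functions. Connections with Sobolev spaces*, Russian Math. Surveys **57** (2002), 693–708.

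[2] F. Dai, D. Yang, W. Yuan and Y. Zhao, *Sharp truncated difference estimates for nonlocal nonconvex functionals defined by superlevel sets*, arXiv:2610.04259.

[3] R. A. DeVore, *Nonlinear approximation*, Acta Numerica **7** (1998), 51–150.

[4] M. Gobbino and N. Picenni, *On the characterization of constant functions through nonlocal functionals*, arXiv:2004.00608.

[5] M. Gobbino and N. Picenni, *Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms*, arXiv:2311.05560.

[6] R. Ignat, *On an open problem about how to recognize constant functions*, Houston J. Math. **31** (2005), 285–304.

[7] R. Kaufman, *On Hausdorff dimension of projections*, Mathematika **15** (1968), 153–155.

[8] N. Picenni, *Lower bounds and Poincaré inequality for the Brezis-Seeger-Van Schaftingen-Yung functionals*, arXiv:2610.05929.
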